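\documentclass[twoside,leqno]{article}
\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage{paralist}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\rephrase}[3]{\medskip\noindent\textbf{#1 #2}.~\emph{#3}}
\newcommand{\cpp}{\textsc{C-Planarity with Pipes}\xspace}
\newcommand{\cpep}{\textsc{C-Planarity with Embedded Pipes}\xspace}
\newcommand{\cp}{\textsc{C-Planarity}\xspace}
\newcommand{\strip}{\textsc{Strip Planarity}\xspace}
\newcommand{\sync}{\textsc{Synchronized Planarity}\xspace}
\newcommand{\rev}[1]{\overline{#1}}

\begin{document}

\title{Clustered Planarity with Pipes by a Single Operation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that \cpp can be decided in $O(n^2)$ time, which contains the fixed-parameter theorem of Angelini and Da Lozzo. The algorithm repeats a single operation, and it also solves \sync. Its only non-trivial subroutines are planarity testing and the construction of SPQR-trees.
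\end{abstract}

\section{Introduction}\label{se:introduction}

When the vertices of a network are grouped into clusters, a drawing should display the groups as clearly as the connections. The \cp problem of Feng, Cohen, and Eades~\cite{fce} asks for a planar drawing in which every cluster occupies a disk and no edge crosses the boundary of a disk more than once. We consider \emph{flat c-graphs}, that is, simple graphs $G$ whose $n$ vertices are partitioned into non-empty \emph{clusters}. The \emph{clusters-adjacency graph} $G_A$ is the simple graph on the clusters in which two clusters are adjacent if an edge of $G$ joins them.

Cortese \emph{et al.}~\cite{cdpp} studied the variant now called \cpep, in which $G$ must be drawn inside a given drawing of $G_A$ whose vertices are disks and whose edges are pipes. When $G_A$ is a path, this is \strip~\cite{addf}. Both problems can be solved in $O(n\log n)$ time~\cite{aft}. Angelini and Da Lozzo~\cite{ad} introduced \cpp, in which the drawing of $G_A$ has to be found as well. Call a connected component of a cluster \emph{multi-edge} if two or more inter-cluster edges are incident to it. Let $K$ be the largest number of such components in one cluster, and let $c$ count the clusters that have more than one. The main theorem of~\cite{ad} decides \cpp in $O(K^{c(K-2)})\cdot O(n^2)$ time. Its proof enumerates the nestings of the components, encodes each of them as a simultaneous embedding problem, and applies the Simultaneous PQ-Ordering algorithm of Bl\"asius and Rutter~\cite{br-pq}.

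Later work made the parameters unnecessary. Building on ideas of Carmesin~\cite{carmesin}, Fulek and T\'oth~\cite{ft} solved \cp in polynomial time. Bl\"asius, Fink, and Rutter~\cite{bfr} then gave a quadratic algorithm for \sync, where prescribed pairs of vertices must receive opposite rotations. To our knowledge, theirs is the simplest route to the theorem of~\cite{ad}; it is also the basis of the recent algorithm for the simultaneous embedding of two graphs~\cite{fpr}. It removes one pair at a time by one of three operations: \texttt{EncapsulateAndJoin} for two cut-vertices, \texttt{PropagatePQ} for a vertex whose rotation is restricted by its block, and \texttt{SimplifyMatching}, which has three cases, otherwise. Each operation needs its own correctness proof and its own analysis against a potential function. A further reduction to \textsc{2-SAT} solves the instance that remains.

\smallskip
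{\bf Our contributions.} We prove that \cpp can be decided in $O(n^2)$ time for all $K$ and $c$. We reduce the problem to \sync (Section~\ref{se:pipes}) and solve the latter by one operation, the \emph{derivative} (Section~\ref{se:proof}). The time bound also follows from~\cite{bfr}; what is new is the algorithm and its proof.

The derivative replaces \emph{every} vertex with a forest that describes its possible rotations, glues together the forests of paired vertices, and \emph{discards the old graph}. All that has to be remembered about that graph is a new set of pairs. Hence, there is no pair to select, and cut-vertices need no operation of their own. Also, since each vertex is split into pieces and no piece is duplicated, one degree count bounds both the number of rounds and the size of the graphs.

Several ingredients come from earlier work. The trees of our forests are the embedding trees of Bl\"asius and Rutter~\cite[Section~2.5]{br-pq}, and the criterion on permutations in Lemma~\ref{le:links} is theirs. Lemma~\ref{le:glue} is a version for forests of the lemma on bipartite graphs that justifies \texttt{EncapsulateAndJoin} in~\cite{bfr}, an operation that goes back to~\cite{carmesin,ft}. The reduction combines the CD-tree of~\cite{br-cd} with the pipe-vertices of~\cite{aft}. The name ``derivative'' and the plan of iterating a global operation are borrowed from the work of Minc~\cite{minc}, Skopenkov~\cite{skopenkov}, and Fulek and Kyn\v{c}l~\cite{fk} on maps of graphs, where the pipes are embedded. We prove everything we use, except for the classical facts in Section~\ref{se:preliminaries}.

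\section{Preliminaries}\label{se:preliminaries}

Auxiliary graphs may have parallel edges but no loops, and $E(u)$ is the set of edges at a vertex $u$. We draw on the sphere; removing an unused point gives a drawing in the plane. Planarity can be tested in linear time~\cite{ht-planarity}.

\smallskip
{\bf Rotation schemes.}
A \emph{rotation scheme} $\sigma$ assigns to each vertex $u$ a circular order $\sigma(u)$ of $E(u)$, its \emph{rotation}. It is \emph{planar} if these are the clockwise orders in some planar drawing. We write $\rev{\omega}$ for the reverse of an order $\omega$. Two disjoint sets \emph{alternate} in $\omega$ if $\omega$ has a subsequence $a,b,a',b'$ with $a,a'$ in one set and $b,b'$ in the other. \emph{Contracting} an edge $e$ whose ends have rotations $(e,\alpha)$ and $(e,\beta)$ gives a vertex with rotation $(\alpha,\beta)$. We only contract edges that have no parallel edge. The scheme is planar after a contraction if and only if it was planar before.

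\smallskip
{\bf Forests with legs.}
A \emph{leg} is an edge with only one end attached to a node; it counts in the degree and in the rotation of that node. Let $F$ be a forest in which every tree has at least one leg. A rotation scheme $\rho$ of $F$ \emph{allows} a circular order $\omega$ of the legs if $F$ has a planar drawing in a disk, with rotations $\rho$, whose legs end on the boundary in the clockwise order $\omega$. Equivalently,
\begin{compactenum}[(F1)]
\item contracting any tree of $F$ to a single node gives the restriction of $\omega$ to its legs, and
\item the sets of legs of no two trees alternate in $\omega$.
\end{compactenum}
In particular, every $\rho$ allows at least one order, and contractions do not change the allowed orders.

\smallskip
{\bf Connectivity.}
The \emph{blocks} of a graph are its bridges and its maximal biconnected subgraphs; they can be found in linear time. It is well known that a rotation scheme is planar if and only if
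\begin{compactenum}[(B1)]
\item its restriction to every block is planar, and
\item the edge sets of no two blocks alternate around a vertex.
\end{compactenum}
Indeed, an alternation yields two cycles that meet in one point and cross there. Without alternations, some block is consecutive around a given cut-vertex $u$. The part of the graph attached to $u$ through this block can be drawn by induction and inserted into the appropriate angle at $u$ in a drawing of the rest.

The planar rotation schemes of a block are described by its SPQR-tree, which we use in the following form. A \emph{bond} consists of two vertices joined by parallel edges.

\begin{theorem}[\cite{ht-tri,dt,gm}]\label{th:spqr}
Given a planar block $B$ with at least three edges, one can compute in linear time a set of disjoint planar graphs, the \emph{skeletons}, of linear total size and with the following properties.
\begin{compactenum}[(i)]
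\item Each skeleton is a cycle, a bond with at least three edges, or a simple triconnected graph. Its vertices are copies of distinct vertices of $B$.
\item Each edge of $B$ appears in exactly one skeleton. The other skeleton edges come in pairs of \emph{twins}, which join copies of the same two vertices.
\item For each vertex $u$ of $B$, the copies of $u$ are the nodes of a tree $T_{u,B}$, which has an edge for each pair of twins at $u$ and a leg for each edge of $B$ at $u$.
\item The planar rotation schemes of $B$ are exactly those obtained by choosing a planar rotation scheme for each skeleton and contracting each tree $T_{u,B}$ to a single node.
\end{compactenum}
\end{theorem}

A block with at most two edges is taken to be its own only skeleton, so that (ii)--(iv) still hold. A rotation scheme of a bond is planar if and only if its two rotations are the reverse of each other. By Whitney's theorem, a triconnected skeleton has exactly two planar rotation schemes, one the reverse of the other.

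\smallskip
{\bf Synchronized Planarity.}
A \emph{link of degree $d\geq 3$} is a triple $(u,v,\varphi)$, where $u\neq v$ are vertices of degree $d$ and $\varphi\colon E(u)\to E(v)$ is a bijection. A rotation scheme $\sigma$ \emph{satisfies} it if $\sigma(v)=\rev{\varphi(\sigma(u))}$. A set of links is \emph{proper} if each vertex of degree at least $4$ belongs to at most one of them; a vertex of degree $3$ may belong to any number. An instance of \sync is a pair $\langle H,L\rangle$ of a graph and a proper set of links. It is \emph{positive} if it has a \emph{solution}, that is, a planar rotation scheme of $H$ that satisfies $L$. Its \emph{size} is $|V(H)|+|E(H)|+|L|$.

Consider a set of unlinked vertices of degree at least $3$, each with a \emph{reference rotation}. We \emph{tie} them as follows, in linear time. While one of them has reference rotation $(e_1,\dots,e_d)$ with $d\geq4$, split it into two vertices joined by a new edge $e$, with reference rotations $(e,e_1,e_2)$ and $(e,e_3,\dots,e_d)$. Then list the resulting vertices, and link each to the next by a bijection that maps its reference rotation to the reverse of the next one. A vertex of degree $3$ has only two rotations, so these links can be satisfied in exactly two ways. After contracting the new edges, one way gives all the original reference rotations and the other gives all their reverses. Thus, links also express the Q-constraints in the original definition of the problem~\cite{bfr}.

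\section{C-Planarity with Pipes}\label{se:pipes}

In this section we reduce \cpp to \sync and derive the main result.

A \emph{c-planar drawing} of a flat c-graph is a planar drawing of $G$ together with disjoint disks $D_\mu$, one for each cluster $\mu$, such that $G[\mu]$ lies inside $D_\mu$ and each inter-cluster edge crosses the boundaries of its two disks once and avoids all other disks. Let $E_{\mu\nu}$ be the set of edges between $\mu$ and $\nu$. The drawing is \emph{with pipes}~\cite{ad} if, for any two edges of the same set $E_{\mu\nu}$, one of the two regions into which they cut the complement of $D_\mu\cup D_\nu$ contains no vertex. The \cpp problem asks whether such a drawing exists.

The edges of $E_{\mu\nu}$ cut the complement of $D_\mu\cup D_\nu$ into $|E_{\mu\nu}|$ regions, and the condition says that at most one of these contains a vertex. The remaining regions then meet no other disk or edge. Hence, a drawing is with pipes exactly when each non-empty set $E_{\mu\nu}$ runs inside a band from $D_\mu$ to $D_\nu$, its \emph{pipe}, so that the disks and the pipes form a thickened planar drawing of $G_A$.

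\begin{lemma}\label{le:reduction}
Given an instance of \cpp, one can construct an equivalent instance $\langle H,L\rangle$ of \sync in linear time.
\end{lemma}

\begin{proof}
For each cluster $\mu$ we build a graph $H_\mu$. Take $G[\mu]$ and a new star with center $a_\mu$ and a leaf $p_{\mu\nu}$ for each neighbor $\nu$ of $\mu$ in $G_A$. For each edge of $E_{\mu\nu}$, join its end in $\mu$ to $p_{\mu\nu}$. Let $H$ be the disjoint union of $G_A$ and all the graphs $H_\mu$. Link $a_\mu$ to the vertex $\mu$ of $G_A$, matching $a_\mu p_{\mu\nu}$ with $\mu\nu$. Link $p_{\mu\nu}$ to $p_{\nu\mu}$, matching the two star edges and the two copies of each edge of $E_{\mu\nu}$. Links of degree less than $3$ would always be satisfied, and we omit them.

Consider a circular order $\tau_\mu$ of the neighbors of each cluster $\mu$, and a linear order $\lambda_{\mu\nu}$ of $E_{\mu\nu}$ for each ordered pair of adjacent clusters. A drawing with pipes exists if and only if these orders can be chosen so that:
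\begin{compactenum}[(P1)]
\item the orders $\tau_\mu$ form a planar rotation scheme of $G_A$;
\item $\lambda_{\nu\mu}=\rev{\lambda_{\mu\nu}}$ for each edge $\mu\nu$ of $G_A$; and
\item each $G[\mu]$, with a leg for each incident inter-cluster edge, has a planar drawing in a disk whose legs end on the boundary in the clockwise order obtained from $\tau_\mu$ by replacing each $\nu$ with $\lambda_{\mu\nu}$.
\end{compactenum}
Namely, given a drawing, read the orders clockwise along the disks. Given the orders, thicken a drawing of $G_A$ by (P1), fill the disks by (P3), and fill the pipes with parallel curves by (P2).

Further, (P3) holds for $\mu$ if and only if $H_\mu$ has a planar drawing with rotation $\rev{\tau_\mu}$ at $a_\mu$ and rotation $(a_\mu p_{\mu\nu},\rev{\lambda_{\mu\nu}})$ at each $p_{\mu\nu}$. For one direction, draw the star outside the disk. For the other, remove a thin neighborhood of the star from the sphere. Under this correspondence, the links at the vertices $p_{\mu\nu}$ express (P2), while the links at the vertices $a_\mu$ and the planarity of the scheme on $G_A$ express (P1).
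\end{proof}

We prove the next theorem, first obtained in~\cite{bfr}, in Section~\ref{se:proof}.

\begin{theorem}\label{th:sync}
An instance of \sync of size $s$ can be decided in $O(s^2)$ time.
\end{theorem}

Together with the reduction, it yields the main result.

\begin{theorem}\label{th:main}
\cpp can be decided in $O(n^2)$ time, and in particular in $O(K^{c(K-2)})\cdot O(n^2)$ time.
\end{theorem}

\begin{proof}
Reject if $G$ has more than $3n$ edges. Otherwise, Lemma~\ref{le:reduction} gives an instance of size $O(n)$, to which we apply Theorem~\ref{th:sync}. The factor $K^{c(K-2)}$ is at least $1$, since $c=0$ or $K\geq2$.
\end{proof}

The corollaries of the main theorem of~\cite{ad} follow as well, again without the parameters.

\begin{corollary}\label{co:embedded}
\cpep and \strip can be decided in $O(n^2)$ time.
\end{corollary}

\begin{proof}
In both problems the orders $\tau_\mu$ are given, and the question is whether (P2) and (P3) can be met. In the instance of Lemma~\ref{le:reduction}, delete $G_A$ and its links, and tie the vertices $a_\mu$ of degree at least $3$ with reference rotations $\rev{\tau_\mu}$. Reversing all the rotations of a solution gives a solution, so the new instance is positive exactly when the answer is yes.
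\end{proof}

\section{Proof of Theorem~\ref{th:sync}}\label{se:proof}

A solution has to be planar and has to satisfy the links. We show that these two requirements can exchange roles: a link can be expressed by the planarity of a new graph (Lemma~\ref{le:glue}), and the planarity of the old graph can be expressed by new links (Lemma~\ref{le:forests}). The derivative makes both exchanges at once.

\subsection{From Links to Planarity}

Let $F$ and $F'$ be disjoint forests with legs, and let $\varphi$ be a bijection from the legs of $F$ to those of $F'$. \emph{Gluing} them along $\varphi$ means joining each leg $e$ with $\varphi(e)$ into a single edge.

\begin{lemma}\label{le:glue}
Let $J$ be obtained by gluing $F$ and $F'$ along $\varphi$. A rotation scheme of $J$ is planar if and only if, for some circular order $\omega$, it allows $\omega$ in $F$ and $\rev{\varphi(\omega)}$ in $F'$.
\end{lemma}

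\begin{proof}
If $\omega$ exists, draw the forests in two disks and identify the two boundaries to obtain a sphere.

Suppose that the scheme is planar. We may assume that $J$ is connected, since by (F1) and (F2) the orders found for its components can be concatenated. We may also contract every tree of $F$ and of $F'$ to a single node. Then $J$ is bipartite, with classes $X=V(F)$ and $Y=V(F')$.

Draw $J$ with the given rotations. For each $y\in Y$ and each angle at $y$ between consecutive edges $xy$ and $x'y$ with $x\neq x'$, draw an arc from $x$ to $x'$ that closely follows these two edges on the side of that angle. Each side of an edge is followed at most once, so the arcs cross neither $J$ nor each other. They connect all the neighbors of each $y$, and hence all of $X$. Choose among them a spanning tree of $X$. A thin neighborhood of this tree is a disk that contains $X$, avoids $Y$, and whose boundary crosses every edge of $J$ exactly once. This disk and its complement contain the required drawings of $F$ and $F'$.
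\end{proof}

\subsection{From Planarity to Links}

The next lemma restates Theorem~\ref{th:spqr} in terms of links.

\begin{lemma}\label{le:forests}
Let $H$ be a planar graph and let $U$ be the set of its vertices of degree at least $3$. In linear time one can compute disjoint forests $F_u$ with legs $E(u)$, for $u\in U$, and a proper set $L^*$ of links between their nodes, such that:
\begin{compactenum}[(a)]
\item a rotation scheme $\sigma$ of $H$ is planar if and only if some rotation scheme $\rho$ of the forests satisfies $L^*$ and allows $\sigma(u)$ in $F_u$ for every $u\in U$;
\item every tree either is a single node or has only nodes of degree at least $3$; and
\item if $u$ has degree $3$, then $F_u$ is a single node.
\end{compactenum}
\end{lemma}

\begin{proof}
For every vertex $u$, let $F_u$ consist of the trees $T_{u,B}$ of the blocks $B$ containing $u$. A rotation scheme of the forests is then the same thing as a rotation scheme of all the skeletons. Link the two vertices of each bond with at least three edges, matching each edge with itself. For each triconnected skeleton, tie its vertices, using one of its two planar schemes as reference; the edges created by the splits become edges of the forests. The resulting set $L^*$ is proper, and it expresses precisely that the scheme of each skeleton is planar.

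By Theorem~\ref{th:spqr}(iv), a scheme $\sigma$ has property (B1) if and only if some $\rho$ that satisfies $L^*$ has property (F1) for every order $\sigma(u)$. Property (B2) is property (F2) for every order $\sigma(u)$. This proves (a), with all the vertices in place of $U$.

It remains to remove redundant nodes. While a node of degree $2$ has a neighbor in its tree, contract it into that neighbor. This affects neither the links nor the allowed orders. It gives (b), as a node of degree $1$ comes from a bridge and is alone in its tree. Now every tree with at most three legs is a single node, which is unlinked if it has at most two legs. Hence, if $u\notin U$, or if $u$ has degree $3$ and $F_u$ is disconnected, then $F_u$ has no links and allows every order of its legs. We discard $F_u$ in the first case, and replace it with a single unlinked node in the second. This gives (c) and preserves (a).
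\end{proof}

\subsection{The Derivative}

Let $\langle H,L\rangle$ be an instance with $H$ planar, and apply Lemma~\ref{le:forests}. Whenever $F_u$ is a single node, we identify that node with $u$. The \emph{derivative} $\langle H',L'\rangle$ is defined as follows.
\begin{compactitem}
\item To obtain $H'$, take the forests $F_u$, and glue $F_u$ and $F_v$ along $\varphi$ for each link $(u,v,\varphi)\in L$ of degree at least $4$. End every remaining leg at a new vertex of degree $1$.
\item The set $L'$ consists of $L^*$ and of the links of degree $3$ in $L$.
\end{compactitem}
Each forest is glued at most once, since $L$ is proper. The links of degree $3$ carry over by Lemma~\ref{le:forests}(c), and $L'$ is proper since $L^*$ is.

For example, let $u$ and $v$ be linked cut-vertices, each lying in exactly three blocks that are bonds with three edges. If $\varphi$ maps one edge of each block at $u$ into each block at $v$, then gluing $F_u$ and $F_v$ produces $K_{3,3}$.

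\begin{lemma}\label{le:equivalent}
The instance $\langle H,L\rangle$ is positive if and only if $\langle H',L'\rangle$ is positive.
\end{lemma}

\begin{proof}
Let $\sigma$ be a solution of $\langle H,L\rangle$, and take $\rho$ from Lemma~\ref{le:forests}(a). It satisfies $L^*$ and agrees with $\sigma$ at the vertices of degree $3$ of $H$, so it satisfies $L'$. It is planar on each glued pair of forests by Lemma~\ref{le:glue}, and the rest of $H'$ consists of trees.

Conversely, let $\rho$ be a solution of $\langle H',L'\rangle$. For each glued pair $F_u,F_v$, Lemma~\ref{le:glue} provides allowed orders $\sigma(u)$ and $\sigma(v)$ that satisfy the link between $u$ and $v$. For any other $u\in U$, let $\sigma(u)$ be any order allowed by $\rho$. The vertices outside $U$ have only one rotation. At the vertices of degree $3$ we have $\sigma(u)=\rho(u)$, so $\sigma$ satisfies all of $L$. It is planar by Lemma~\ref{le:forests}(a).
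\end{proof}

To measure progress, give a vertex of degree $d$ the \emph{weight} $w(d)=\max\{0,2d-5\}$, and let $W(H)$ be the total weight of the vertices of $H$.

\begin{lemma}\label{le:progress}
The graph $H'$ has $O(W(H))$ vertices and edges. Further, $W(H')<W(H)$, unless every forest $F_u$ is a single node.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:forests}(b), the forest $F_u$ has at most $\deg(u)$ nodes. Since $d\leq 3w(d)$ for $d\geq3$, the first statement follows.

A tree with $\ell$ legs and one node has weight $w(\ell)$. In a tree with $\ell$ legs and $t\geq2$ nodes, the degrees are at least $3$ and sum to $\ell+2(t-1)$, so its weight is
\[
2(\ell+2t-2)-5t \;=\; 2\ell-4-t \;<\; w(\ell).
\]
Also, $w(a)+w(b)\leq w(a+b)$ for all $a,b\geq1$, with strict inequality when $a+b\geq3$. Hence, the weight of $F_u$ is at most that of $u$, with equality only if $F_u$ is a single node. Gluing changes no degree, and the vertices of degree $1$ have weight $0$.
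\end{proof}

\subsection{A Quadratic Algorithm}

When every forest is a single node, planarity is itself a set of links. So we finally need to solve links alone.

\begin{lemma}\label{le:links}
Given two proper sets $L$ and $L^*$ of links on a graph, one can decide in linear time whether some rotation scheme, planar or not, satisfies both.
\end{lemma}

\begin{proof}
View the links as the edges of an auxiliary graph, and treat each of its components separately. All the vertices of a component have the same degree $d$ in the given graph, and the rotation of one vertex $u$ determines all the others. If $d=3$, try both rotations of $u$.

If $d\geq4$, the component is a path or a cycle whose links alternate between $L$ and $L^*$. On a path, any rotation of $u$ works. On a cycle, the bijections compose to a permutation $\pi$ of $E(u)$. The number of reversals along the cycle is even, so a rotation $\omega$ of $u$ works if and only if $\pi(\omega)=\omega$. Such an $\omega$ exists if and only if all the orbits of $\pi$ have the same size. Indeed, a permutation that preserves a circular order shifts it by a fixed number of positions. Conversely, if all the orbits have size $k$ and the sequence $\alpha$ contains one element of each, then $\pi$ preserves $(\alpha,\pi(\alpha),\dots,\pi^{k-1}(\alpha))$.
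\end{proof}

\rephrase{Theorem}{\ref{th:sync}}{An instance of \sync of size $s$ can be decided in $O(s^2)$ time.}

\begin{proof}
Repeat the following round on the current instance $\langle H,L\rangle$.
\begin{compactenum}[1.]
\item If $H$ is not planar, reject. Otherwise, compute the forests $F_u$ and the links $L^*$.
\item If every $F_u$ is a single node, stop, and accept if and only if $L\cup L^*$ can be satisfied.
\item Replace $\langle H,L\rangle$ with its derivative.
\end{compactenum}
Step~3 preserves the answer by Lemma~\ref{le:equivalent}. Step~2 is correct since, in that case, Lemma~\ref{le:forests}(a) says that a rotation scheme of $H$ is planar if and only if it satisfies $L^*$.

The initial weight is at most $4s$. By Lemma~\ref{le:progress}, there are at most $4s+1$ rounds, and all the graphs have $O(s)$ vertices and edges. A vertex of degree $3$ keeps its name and its three edge ends in the derivative, so the links of degree $3$ can stay in a list to which each round only appends. Apart from the final test, a round therefore takes $O(s)$ time and creates $O(s)$ links. The test in Step~2 is run at most once, on links of total size $O(s^2)$, and takes $O(s^2)$ time by Lemma~\ref{le:links}.
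\end{proof}

\section{Conclusions and Open Problems}

We showed that \cpp, and \sync in general, can be decided in quadratic time by iterating one operation and testing planarity after each step. The proof also identifies the obstructions: an instance is negative exactly when some graph in the sequence is not planar or the final links cannot be satisfied.

Each round recomputes all the forests, although the weight lost over all the rounds is only linear. It would be interesting to know whether the cost of a round can be charged to the weight it removes, up to logarithmic factors. This would bring \cpp close to the $O(n\log n)$ bound known for embedded pipes~\cite{aft}. We also ask whether the derivative can carry the partial constraints used in~\cite{fpr}, and so shorten the algorithm for the simultaneous embedding of two graphs.

\end{document}
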